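\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Iso}{Iso}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\p}{\partial}
\newcommand{\db}{{\mathrm d}}

\numberwithin{equation}{section}
\title{A direct construction of Cartan connections for
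  sub-Riemannian diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Beschastnyi, Habermann and Medvedev determined when the diffusion
associated with the Popp volume on an equinilpotentisable
sub-Riemannian manifold is the development, through a Cartan
connection, of the canonical diffusion on the nilpotent model. We give
a short and self-contained proof of their theorem, which consists of
solving one linear algebraic equation for the Christoffel symbols and
gluing the local solutions. It needs no curvature, no Lie algebra
cohomology and no existence theorem for normal Cartan connections, and
it works for every smooth volume. We then give a closed formula for a
suitable connection, and we show by an example that the criterion has
to refer to the identity component of the symmetry group.
\end{abstract}

\section{Introduction}
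\label{sec:intro}
Brownian motion on a Riemannian manifold can be obtained by rolling the
manifold along the paths of a Euclidean Brownian motion, see
Hsu~\cite{hsu}. The rolling is usually prescribed by the Levi--Civita
connection. Any other metric connection may be used instead, and this
changes the generator of the resulting process by a vector field. One
can therefore ask which generators are attained by a given class of
connections.

We consider this question on a sub-Riemannian manifold $(M,\cD,g)$,
where $\cD\subset TM$ is a bracket generating distribution of rank $k$
and $g$ is a metric on $\cD$. Every positive smooth measure $\nu$ on
$M$ has a sub-Laplacian, the divergence of the horizontal gradient,
which in a local orthonormal frame $(X_1,\dots,X_k)$ of $\cD$ reads
\begin{equation}\label{eq:sublaplacian}
  \Delta_\nu=\sum_{i=1}^k X_i^2+\sum_{i=1}^k\divv_\nu(X_i)X_i\;.
\end{equation}

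To describe the space which replaces Euclidean space, set $\cD^0=0$,
$\cD^{-1}=\cD$ and $\cD^{-l-1}=\cD^{-l}+[\cD,\cD^{-l}]$ for $l\geq 1$.
Suppose that these are subbundles of $TM$, with $\cD^{-m}=TM$. The
bracket of vector fields turns
\begin{equation*}
  \gr(T_qM)=\bigoplus_{l=1}^m\cD_q^{-l}/\cD_q^{-l+1}
\end{equation*}
into a graded nilpotent Lie algebra. The manifold is
equinilpotentisable if there is one graded Lie algebra
$\fn=\fn_{-1}\oplus\dots\oplus\fn_{-m}$, with a scalar product
$\langle\cdot,\cdot\rangle$ on $\fn_{-1}$, such that every $q\in M$
admits a graded frame, that is, an isomorphism
$p\colon\fn\to\gr(T_qM)$ of graded Lie algebras which maps $\fn_{-1}$
isometrically onto $\cD_q$. The simply connected group $N$ with Lie
algebra $\fn$ is the nilpotent model. The scalar product determines a
volume on $\fn$, which the graded frames carry to the Popp volume $\cP$
on $M$, see Montgomery~\cite[Chapter~10]{montgomery}.

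The graded frames form a principal bundle for the compact group
$\Iso(\fn)$ of those graded automorphisms of $\fn$ which are orthogonal
on $\fn_{-1}$. Throughout, the symmetry group $H$ is either $\Iso(\fn)$
or an open subgroup to which this bundle has been reduced, for instance
by an orientation of $\cD$. We write $\pi\colon P\to M$ for the
resulting $H$-bundle and $\fh$ for the Lie algebra of $H$.

Beschastnyi, Habermann, Medvedev~\cite{BHM} use adapted Cartan
connections on $P$ to develop the canonical diffusion on $N$ to $M$,
and they characterise the manifolds on which the generator
$\frac12\Delta_\cP$ is attained. Their proof, the only one we know of,
has three steps. With the formula of Barilari and Rizzi~\cite{BR} for
$\Delta_\cP$, they identify the difference of the two generators with a
trace of the curvature. They next construct a normal module, that is,
an invariant complement to the image of the Lie algebra differential,
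which forces this trace to vanish. The connection then comes from the
existence theorem of Morimoto~\cite[Theorem~3.10.1]{morimoto}. The
purpose of the present article is to give a proof without any of these
three steps.

The method we use goes back to the absorption of a drift into a metric
connection with torsion, see Ikeda, Watanabe~\cite[Chapter~V]{IW} and
Elworthy, Le~Jan, Li~\cite{ELL}. Closest to our argument is that of
Grong and Thalmaier~\cite[Lemma~2.1]{GT}, who realise $\Delta_\nu$
through a connection preserving $\cD$ and $g$ by solving a linear
equation locally and using a partition of unity. All of
$\mathfrak{so}(k)$ is available in these works, so that no obstruction
appears for $k\geq 2$, whereas we have to stay within $\fh$. We also use
the known description of an adapted Cartan connection by a splitting of
the filtration and a principal connection, see Grong~\cite{grong} and
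Grong, Slov\'ak~\cite{GS}. The part of it which we need is proved below.

Let us fix an orthonormal basis $\{e_1,\dots,e_k\}$ of $\fn_{-1}$. Given
a local section $s$ of $P$ and a vector $v\in\fn_{-1}$, or a function
$v$ with values in $\fn_{-1}$, we write $sv$ for the horizontal vector
field $q\mapsto s(q)v$. The fields $X_i=se_i$ form an orthonormal frame
of $\cD$. The Christoffel symbols of a Cartan connection $\omega$ with
$\fh$-valued part $\omega_\fh$ are the $\fh$-valued functions
\begin{equation*}
  \Gamma_i=(s^*\omega_\fh)(X_i)\quad\mbox{for }i\in\{1,\dots,k\}\;.
\end{equation*}
They determine the generator by the following formula, which is
\cite[Theorem~1.1]{BHM} in our notation and which we prove afresh.

\begin{theorem}\label{thm:formula}
Let $\omega$ be an adapted Cartan connection on an equinilpotentisable
sub-Riemannian manifold. The development through $\omega$ of the
canonical diffusion on $N$ has generator $\frac12\Delta^\omega$ where,
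for every local section $s$ of $P$,
\begin{equation}\label{eq:formula}
  \Delta^\omega=\sum_{i=1}^kX_i^2-s\left(\sum_{i=1}^k\Gamma_ie_i\right).
\end{equation}
\end{theorem}

The main theorem is stated in terms of the space
\begin{equation*}
  \ker\fh=\{v\in\fn_{-1}\colon Av=0\mbox{ for all }A\in\fh\}\;.
\end{equation*}

\begin{theorem}\label{thm:main}
Let $(M,\cD,g)$ be an equinilpotentisable sub-Riemannian manifold with
symmetry group $H$, and let $\nu$ be a positive smooth measure on $M$.
The canonical diffusion on $N$ is developed by some adapted Cartan
connection to a process with generator $\frac12\Delta_\nu$ if and only
if
\begin{equation}\label{eq:condition}
  \divv_\nu(sv)=0\quad\mbox{for all }v\in\ker\fh
  \mbox{ and all local sections }s\mbox{ of }P\;.
\end{equation}
\end{theorem}

The case $\nu=\cP$ is \cite[Theorem~1.2]{BHM}, where the condition is
phrased in terms of one-dimensional sub-representations on $\fn_{-1}$.
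Indeed, a skew-symmetric map has no non-zero real eigenvalue, so for
connected $H$ these sub-representations are exactly the lines in
$\ker\fh$. The vector field corresponding to such a line $\R v$ is
$sv$, which does not depend on $s$. If $H$ is disconnected, the
sub-representations have to be those of its identity component. This is
how the hypothesis is used in the proof in~\cite{BHM}, which starts
from~\eqref{eq:condition}, and we show in Section~\ref{sec:engel} that
the statement would be false otherwise.

\medskip

The definitions from Cartan geometry are collected in
Section~\ref{sec:cartan}. In Section~\ref{sec:develop}, we recall the
stochastic development and prove Theorem~\ref{thm:formula}.
Section~\ref{sec:main} begins with the proof of
Theorem~\ref{thm:main}. Its two subsections, on which the proof does
not depend, contain a closed formula for a suitable connection and the
example just mentioned.

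\section{Background on Cartan geometry}
\label{sec:cartan}
Let $\fg=\fn\oplus\fh$ be the Lie algebra of $N\rtimes H$. For $h\in H$,
$v\in\fn$ and $A\in\fh$, we have $\Ad_h(v+A)=hv+hAh^{-1}$. We denote the
right action on $P$ by $R_hp=ph$, and the vertical vector field with
flow $p\mapsto p\exp(tA)$ by $A^*$.

\begin{definition}
A Cartan connection on $P$ is a $\fg$-valued one-form
$\omega=\omega_\fn+\omega_\fh$ which is an isomorphism on each tangent
space and satisfies, for all $h\in H$ and $A\in\fh$,
\begin{equation}\label{eq:axioms}
  R_h^*\omega=\Ad_{h^{-1}}\omega\quad\mbox{and}\quad\omega(A^*)=A\;.
\end{equation}
It is adapted if, for all $l\in\{1,\dots,m\}$ and all $\xi\in T_pP$ with
$\db\pi(\xi)\in\cD^{-l}$,
\begin{equation}\label{eq:adapted}
  \omega_\fn(\xi)\equiv p^{-1}\left(\db\pi(\xi)+\cD^{-l+1}\right)
  \mod\bigoplus_{1\leq j<l}\fn_{-j}\;.
\end{equation}
\end{definition}

Condition~\eqref{eq:adapted} says that $s^*\omega_\fn$ is the coframe
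dual to a frame of $TM$ which represents the graded frame $s$. These are
the connections for which the stochastic development is defined
in~\cite{BHM}. For $l=1$, the condition is
$\omega_\fn(\xi)=p^{-1}\db\pi(\xi)$.

A principal connection is an $\fh$-valued one-form on $P$ which
satisfies~\eqref{eq:axioms}. Two properties follow at once from this
definition. First, every $\fh$-valued one-form $\gamma$ on the domain
$U$ of a section $s$ equals $s^*\eta$ for a principal connection $\eta$
over $U$, namely $\eta=h^{-1}\db h+h^{-1}\gamma h$ in the trivialisation
$p=s(q)h$. Second, combining principal connections by a partition of
unity on $M$ gives a principal connection.

\begin{lemma}\label{lem:solder}
There is an $\fn$-valued one-form $\sigma$ on $P$ such that
$\sigma+\eta$ is an adapted Cartan connection for every principal
connection $\eta$, over $M$ or over an open subset of $M$.
\end{lemma}
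\begin{proof}
Using any Riemannian metric on $M$, choose a complement $E_l$ to
$\cD^{-l+1}$ in $\cD^{-l}$. The quotient maps
$E_l\to\cD^{-l}/\cD^{-l+1}$ add up to an isomorphism
$I\colon TM\to\gr(TM)$, and we set $\sigma_p=p^{-1}\circ I\circ\db\pi$.
Then $\sigma+\eta$ satisfies \eqref{eq:axioms} and \eqref{eq:adapted}
by construction. A vector in its kernel is annihilated by $\db\pi$,
hence is of the form $A^*$, and $A=\eta(A^*)=0$. As $\dim P=\dim\fg$,
the form $\sigma+\eta$ is an isomorphism on each tangent space.
\end{proof}

\section{Stochastic development and its generator}
\label{sec:develop}
Let $(b_t)_{t\geq0}$ be a Brownian motion on $\fn_{-1}\simeq\R^k$ and let
$\p$ denote the Stratonovich differential. The canonical diffusion on
$N$ solves $\p\tilde b_t=\sum_iV_i(\tilde b_t)\,\p b_t^i$, for the
left-invariant vector fields $V_i$ given by the $e_i$. The
Maurer--Cartan form of $N$ thus takes the value $\sum_ie_i\,\p b_t^i$
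along this process, and developing it means asking $\omega$ to take the
same value along a process in $P$.

\begin{definition}
Let $\omega$ be an adapted Cartan connection and set
$Z_i=\omega^{-1}(e_i)$. The development of the canonical diffusion is
the process $x_t=\pi(p_t)$, where $(p_t)$ is the maximal solution, from
a chosen initial frame, of
\begin{equation}\label{eq:sde}
  \p p_t=\sum_{i=1}^kZ_i(p_t)\,\p b_t^i\;.
\end{equation}
\end{definition}

In a trivialisation $p_t=s(x_t)h_t$, the equation~\eqref{eq:sde} becomes
\begin{equation*}
  \p x_t=\sum_{i=1}^k(h_t\,\p b_t)^iX_i(x_t)\;,\qquad
  \p h_t=-\sum_{i=1}^k(h_t\,\p b_t)^i\,\Gamma_i(x_t)h_t\;,
\end{equation*}
which is the system in \cite[Definition~3.3]{BHM}, written there for
$\tilde h=h^{-1}$. Since $H$ is compact, $(p_t)$ and $(x_t)$ explode at
the same time. From stochastic analysis we use only that, by It\^o's
formula, $(p_t)$ has generator $\frac12L$ with $L=\sum_iZ_i^2$,
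see~\cite[Chapter~1]{hsu}. This means that
$F(p_t)-\frac12\int_0^tLF(p_r)\,\db r$ is a local martingale up to
explosion for every $F\in C^\infty(P)$.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By~\eqref{eq:axioms}, we have $(R_h)_*Z_i=\omega^{-1}(h^{-1}e_i)$. As
$h$ is orthogonal on $\fn_{-1}$, the operator $L$ is $H$-invariant.
Hence, $L(f\circ\pi)=(\Delta^\omega f)\circ\pi$ defines an operator
$\Delta^\omega$ on $C^\infty(M)$, and $(x_t)$ has generator
$\frac12\Delta^\omega$.

We compute it at $p=s(q)$. By~\eqref{eq:adapted}, we have
$\omega(\db s(X_i))=e_i+\Gamma_i$, and therefore
\begin{equation}\label{eq:Z}
  Z_i(p)=\db s(X_i(q))-\Gamma_i(q)^*(p)\;.
\end{equation}
Every point of $P$ lies on a local section, so $\db\pi(Z_i(p))=pe_i$ for
all $p\in P$. The function $F_i=Z_i(f\circ\pi)$ is thus given by
$F_i(p)=\db f(pe_i)$. It satisfies $F_i\circ s=X_if$ as well as
$(A^*F_i)(p)=\db f(pAe_i)$ for $A\in\fh$. Applying~\eqref{eq:Z} to $F_i$
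yields
\begin{equation*}
  \left(Z_i^2(f\circ\pi)\right)\circ s=X_i^2f-\db f(s\Gamma_ie_i)\;,
\end{equation*}
and summing over $i$ gives~\eqref{eq:formula}.
\end{proof}

\section{Cartan connections with prescribed generator}
\label{sec:main}
We prove the main theorem by comparing the first order terms in
\eqref{eq:sublaplacian} and \eqref{eq:formula}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the linear map
\begin{equation*}
  T\colon\fh^k\to\fn_{-1}\;,\qquad
  T(B_1,\dots,B_k)=\sum_{i=1}^kB_ie_i\;.
\end{equation*}
By skew-symmetry,
$\langle T(B_1,\dots,B_k),v\rangle=-\sum_i\langle e_i,B_iv\rangle$. As
the $B_i$ range over $\fh$ independently, this vanishes identically if
and only if $v\in\ker\fh$. Hence,
\begin{equation}\label{eq:image}
  \im T=(\ker\fh)^\perp\;.
\end{equation}
For a local section $s$, set $\delta=\sum_i\divv_\nu(X_i)e_i$. Then
$\langle\delta,v\rangle=\divv_\nu(sv)$ for every $v\in\fn_{-1}$, so
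condition~\eqref{eq:condition} says precisely that $\delta$ takes values
in $\im T$ for every $s$. On the other hand, by \eqref{eq:sublaplacian}
and \eqref{eq:formula}, an adapted Cartan connection satisfies
$\Delta^\omega=\Delta_\nu$ on the domain of $s$ if and only if
\begin{equation}\label{eq:linear}
  T(\Gamma_1,\dots,\Gamma_k)=-\delta\;.
\end{equation}
This shows that \eqref{eq:condition} is necessary.

Conversely, assume~\eqref{eq:condition}. Take $\sigma$ from
Lemma~\ref{lem:solder} and cover $M$ by the domains $U_a$ of local
sections $s_a$. On $U_a$, applying a linear right inverse
$\im T\to\fh^k$ of $T$ to $-\delta$ gives a smooth solution
$(\Gamma_1,\dots,\Gamma_k)$ of~\eqref{eq:linear}. Let $\gamma_a$ be the
$\fh$-valued one-form on $U_a$ which satisfies $\gamma_a(X_i)=\Gamma_i$
and vanishes on a chosen complement to $\cD$, and let $\eta_a$ be the
principal connection over $U_a$ with $s_a^*\eta_a=\gamma_a$. Then
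$\Delta^{\sigma+\eta_a}=\Delta_\nu$ on $U_a$. This identity does not
involve a section, so the Christoffel symbols of $\sigma+\eta_a$
solve~\eqref{eq:linear} for every local section over $U_a$.

For a partition of unity $(\chi_a)$ subordinate to the cover, set
\begin{equation*}
  \omega=\sigma+\sum_a(\chi_a\circ\pi)\,\eta_a\;.
\end{equation*}
This is an adapted Cartan connection by Lemma~\ref{lem:solder}. For any
local section, its Christoffel symbols are at each point a convex
combination of solutions of~\eqref{eq:linear}, and so they
solve~\eqref{eq:linear}. Hence, $\Delta^\omega=\Delta_\nu$.
\end{proof}

\subsection{A closed formula for the connection}
\label{sec:explicit}
A suitable connection can also be obtained by correcting any given one.
Let $\{A_\alpha\}$ be a basis of $\fh$ which is orthonormal for the
scalar product $-\tr(AB|_{\fn_{-1}})$, and let $C=-\sum_\alpha A_\alpha^2$
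be the Casimir operator on $\fn_{-1}$. It is symmetric with
$\langle Cv,v\rangle=\sum_\alpha|A_\alpha v|^2$, and so it restricts to
an automorphism of $(\ker\fh)^\perp$, whose inverse we denote by
$C^{-1}$.

\begin{proposition}\label{prop:explicit}
Assume~\eqref{eq:condition}. Let $\omega$ be an adapted Cartan
connection with $\fn_{-1}$-component $\omega_{-1}$, let $W$ be the
horizontal vector field $\Delta^\omega-\Delta_\nu$, and set
$w(p)=C^{-1}p^{-1}W(\pi(p))$. Then
\begin{equation*}
  \omega'=\omega+\sum_\alpha\langle A_\alpha\omega_{-1},w\rangle A_\alpha
\end{equation*}
is an adapted Cartan connection with $\Delta^{\omega'}=\Delta_\nu$.
\end{proposition}
\begin{proof}
We have $s^{-1}W=-T(\Gamma_1,\dots,\Gamma_k)-\delta$, which lies in
$(\ker\fh)^\perp$ by \eqref{eq:condition} and \eqref{eq:image}. Thus,
$w$ is well defined. Neither $C$ nor the map
$(v,v')\mapsto\sum_\alpha\langle A_\alpha v,v'\rangle A_\alpha$ depends
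on the orthonormal basis, and $\{hA_\alpha h^{-1}\}$ is again such a
basis, so both maps are $H$-equivariant. The form $\omega'-\omega$ is
therefore equivariant. It is $\fh$-valued and vanishes on
$\ker\omega_\fn$, so $\omega'$ is an adapted Cartan connection. Passing
from $\omega$ to $\omega'$ adds to $T(\Gamma_1,\dots,\Gamma_k)$ the term
\begin{equation*}
  \sum_{\alpha}\sum_{i=1}^k\langle A_\alpha e_i,w\circ s\rangle A_\alpha e_i
  =C(w\circ s)=s^{-1}W\;,
\end{equation*}
after which \eqref{eq:linear} holds.
\end{proof}

For $\fh=\mathfrak{so}(k)$ with $k\geq2$, the correction adds
$\frac{1}{k-1}(g(X,Y)W-g(W,Y)X)$ to the covariant derivative $\nabla_XY$
of horizontal vector fields, as in the Riemannian construction
in~\cite{IW}. In general, the correction involves no choices. If
$\omega$ is invariant under isometries, as are the connections of
Morimoto~\cite{morimoto08} and of Grong, Slov\'ak~\cite{GS}, then so
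is $\omega'$.

\subsection{A product of two Engel structures}
\label{sec:engel}
We finish with a manifold on which $\frac12\Delta_\cP$ is not attained
although $\Iso(\fn)$ has no one-dimensional sub-representation on
$\fn_{-1}$. On $\R^4$ with coordinates $(x,y,z,u)$, let
\begin{equation*}
  X_1=\p_x\;,\quad
  X_2=\mathrm{e}^x\left(\p_y+x\p_z+\tfrac12x^2\p_u\right),\quad
  X_3=\mathrm{e}^x(\p_z+x\p_u)\;,\quad
  X_4=\mathrm{e}^x\p_u\;.
\end{equation*}
The non-zero brackets are
\begin{equation*}
  [X_1,X_2]=X_2+X_3\;,\qquad[X_1,X_3]=X_3+X_4\;,\qquad[X_1,X_4]=X_4\;.
\end{equation*}
Take $M=\R^4\times\R^4$, mark the objects on the second factor with a
prime, and declare $(X_1,X_2,X_1',X_2')$ to be an orthonormal frame of
$\cD$. Then $M$ is equinilpotentisable, with $\fn$ the sum of two copies
of the Engel algebra $[e_1,e_2]=e_3$, $[e_1,e_3]=e_4$. The eight vector
fields represent a global graded frame, so the Popp volume is constant
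on them. It is hence a constant multiple of $\mathrm{e}^{-3x-3x'}$ times
Lebesgue measure, and $\divv_\cP(X_1)=-3$.

Every element of $\Iso(\fn)$ preserves
\begin{equation*}
  \{v\in\fn_{-1}\colon[v,\fn_{-2}]=0\}=\spann\{e_2,e_2'\}
\end{equation*}
and its orthogonal complement $\spann\{e_1,e_1'\}$. Within these two
planes, $\dim[v,\fn_{-1}]=1$ holds exactly for the non-zero vectors on
the four coordinate axes. The axes are thus permuted, and $\Iso(\fn)$ is
finite. It follows that $\ker\fh=\fn_{-1}$, so \eqref{eq:condition}
fails for $\nu=\cP$, and no adapted Cartan connection yields
$\frac12\Delta_\cP$.

However, $\Iso(\fn)$ contains the sign changes of any two of the four
generators, whose only common invariant lines are the axes, and the
exchange of the two factors, which preserves none of the axes. All these
maps have determinant one on $\fn_{-1}$. Therefore, neither $\Iso(\fn)$
nor its intersection with $SO(4)$ has an invariant line in $\fn_{-1}$,
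and a condition on the one-dimensional sub-representations of either
group would hold vacuously.

\end{document}
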